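\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iO}{\int_\Omega}

\title{A short proof of existence of renormalized solutions\\ to elliptic equations in Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gwiazda, Skrzypczak and Zatorska-Goldstein on the existence of renormalized solutions to
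\[-\dv A(x,\nabla u)=f\in L^1(\Omega),\]
where $A$ is monotone and controlled by an anisotropic, $x$-dependent $N$-function with no doubling property. We solve the problem among functions with $|\nabla u|\le n$, leaving $A$ and $f$ unchanged, and let $n\to\infty$. A single inequality in the limit identifies the flux and yields the equation. Young measures, the biting lemma, modular Poincar\'e inequalities and the existence theory for bounded data are not needed.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of \cite{GSZ}, under the same hypotheses. Let $\Omega\subset\rn$, $N>1$, be a bounded Lipschitz domain and let $f\in L^1(\Omega)$. The problem in question is
\begin{equation}\label{eq:main}
\left\{\begin{array}{cl}
-\dv A(x,\nabla u)=f&\quad\text{in }\Omega,\\
u=0&\quad\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
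We fix an $N$-function $M$ with conjugate $M^*$ (Definition~\ref{def:N}). The field $A:\Omega\times\rn\to\rn$ is subject to three conditions, for a.e.\ $x\in\Omega$ and all $\xi,\eta\in\rn$:
\begin{itemize}
\item[(A1)] $A$ is measurable in $x$ and continuous in $\xi$;
\item[(A2)] $A(x,\xi)\cdot\xi\ge c_A\big(M(x,\xi)+M^*(x,A(x,\xi))\big)$ with a constant $c_A\in(0,1]$;
\item[(A3)] $(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
The energy space is
\[V_0^M=\{v\in W_0^{1,1}(\Omega):\ \nabla v\in L_M(\Omega;\rn)\}.\]
The growth of $M$ is arbitrary, and its dependence on $x$ is restricted as follows.
\begin{itemize}
\item[(M)] We have $M(\cdot,\xi)\in L^1(\Omega)$ for each $\xi$, and there are $a,b,c,\delta_0>0$ with the following property. For $\delta<\delta_0$, the set $\Omega$ is covered by finitely many closed cubes $Q_j^\delta$ of edge $2\delta$ with disjoint interiors, such that
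\begin{equation}\label{eq:M}
M(x,\xi)\le c\Big(1+|\xi|^{-\frac{a}{\log(b\delta)}}\Big)\,m_j^\delta(\xi)\qquad\text{for }x\in Q_j^\delta\cap\Omega,\ \xi\in\rn.
\end{equation}
Here $m_j^\delta$ is the greatest convex minorant of $\xi\mapsto\inf\{M(y,\xi):y\in\widetilde Q_j^\delta\cap\Omega\}$, and $\widetilde Q_j^\delta$ is the cube $Q_j^\delta$ dilated by the factor $2$ about its centre.
\end{itemize}

Write $T_k(t)=\max\{-k,\min\{t,k\}\}$. If all truncations $T_k(u)$ of a measurable $u:\Omega\to\R$ lie in $W^{1,1}_0(\Omega)$, then, as in \cite{BBGGPV}, $\nabla u$ denotes the measurable field determined by $\nabla T_k(u)=\one_{\{|u|<k\}}\nabla u$ a.e. A measurable $u:\Omega\to\R$ is a \emph{renormalized solution} to \eqref{eq:main} if
\begin{itemize}
\item[(R1)] $T_k(u)\in V_0^M\cap L^\infty(\Omega)$ and $A(x,\nabla T_k(u))\in L_{M^*}(\Omega;\rn)$ for all $k>0$;
\item[(R2)] whenever $h\in C_c^1(\R)$ and $\vp\in V_0^M\cap L^\infty(\Omega)$,
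\[\iO A(x,\nabla u)\cdot\nabla(h(u)\vp)\,dx=\iO f\,h(u)\vp\,dx;\]
\item[(R3)] $\displaystyle\lim_{l\to\infty}\int_{\{l<|u|<l+1\}}A(x,\nabla u)\cdot\nabla u\,dx=0$.
\end{itemize}

We prove the following form of \cite[Theorem~1.1]{GSZ}.

\begin{theo}\label{theo:main}
Assume (A1)--(A3) and (M). For every $f\in L^1(\Omega)$, problem \eqref{eq:main} has a renormalized solution $u$. This solution has the further properties
\begin{equation}\label{eq:global}
u\in V_0^M\qquad\text{and}\qquad A(\cdot,\nabla u)\in L_{M^*}(\Omega;\rn)
\end{equation}
if and only if $\sup_{k\in\N}\iO fT_k(u)\,dx<\infty$. In particular, \eqref{eq:global} holds when $f\in L^N(\Omega)$.
\end{theo}

\begin{rem}\rm
In the arXiv version of \cite{GSZ}, the statement of the theorem includes \eqref{eq:global} for all $f\in L^1(\Omega)$, although its proof addresses only (R1)--(R3). Taken literally, that addition is false. It must be understood for truncations, as in (R1).

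To see this, let $M(x,\xi)=|\xi|^2/2$ and $A(x,\xi)=\xi$. Since $N>1$, there is an unbounded $0\le w\in H_0^1(\Omega)$, and hence some $0\le f\in L^1(\Omega)$ with $\iO fw\,dx=\infty$. Either half of \eqref{eq:global} would give $\nabla u\in L^2$. Use (R2) with $\vp=T_k(w)$ and $h=h_0(\cdot/l)$, where $h_0\in C^1_c(\R)$ and $h_0(0)=1$. Letting $l\to\infty$ gives
\[\iO fT_k(w)\,dx=\iO\nabla u\cdot\nabla T_k(w)\,dx\le\|\nabla u\|_{L^2}\|\nabla w\|_{L^2}\]
for all $k$, which is a contradiction.
\end{rem}

\subsubsection*{State of art}

For operators of polynomial growth, the theory of entropy and renormalized solutions is classical; see \cite{BBGGPV,DMOP}. In anisotropic Musielak-Orlicz spaces, renormalized solutions were constructed in \cite{GWWZ} for $M^*\in\Delta_2$, and in \cite{GSZ} under (M).

The proof in \cite{GSZ} truncates $f$ and quotes the existence theorem for bounded data from \cite{GMW}, which itself rests on a regularization in an Orlicz-Sobolev space. It then proves a uniform estimate of type (R3) by a modular Poincar\'e inequality, and convergence of the energies by a triple limit. Finally it obtains (R3) from Young measures and the biting lemma.

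Later treatments include the monograph \cite{book} and the paper \cite{LYZ}, which also covers entropy solutions. Multivalued operators are treated in \cite{DGK}, where the operator is mollified and the Minty transform is used to prove equi-integrability of the energy densities. The closest work in purpose is \cite{CKL}. It gives a direct Galerkin proof of existence of weak solutions for data $\dv F$ with $F\in E_{M^*}$, which simplifies the first stage of the scheme above but does not concern $L^1$-data.

\subsubsection*{Approximation in Musielak-Orlicz spaces}

The main role of (M) is to allow approximation by smooth functions. Such results go back to Gossez \cite{Gossez}; for the present setting see \cite{GMW,GSZ,BC}. We prove the version we need in Appendix~C. The use of Jensen's inequality for $m_j^\delta$ is taken from \cite{GMW,GSZ}. The bound $|\nabla\vp_\delta|\le K/\delta$ for mollifications of a bounded function is exploited as in \cite{BGS}.

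\subsubsection*{Our approach}

We solve a variational inequality on the set $K_n=\{|\nabla v|\le n\}$. On this set the growth of $A$ is irrelevant and $f\in L^1(\Omega)$ is an admissible datum. The constraint is compatible with truncation: if $v,\vp\in K_n$, $\theta(0)=0$ and $0\le\theta'\le1$, then $v-\theta(v-\vp)\in K_n$. Hence the constrained solutions satisfy an entropy inequality. By monotonicity we replace it with an inequality that is \emph{affine} in the gradient and in the flux, and so survives weak convergence in $L^1$. All the rest is a choice of test functions in the limit. We never need convergence of the energies or a uniform version of (R3).

The individual devices are known. The sets $K_n$ were used by Hartman and Stampacchia \cite{HS}, together with a priori gradient bounds, which we do not have here. The entropy inequality and the test function $T_k(u)-\psi$ come from \cite{BBGGPV}. Minty's lemma was combined with that inequality by Boccardo and Orsina \cite{BO}. Truncations of vanishing height appear in \cite{BM}, and the formulation \eqref{eq:identity} is modelled on \cite{DMOP}. The localized monotonicity trick of Steps~4 and~5 is the one in \cite{GM,GSZ}. Our contribution is to combine these devices so that one approximation and one inequality suffice. Beyond basic facts on measures and Sobolev functions, the only result we quote is Theorem~\ref{theo:VI}.

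\section{Preliminaries}

We collect here the notation and the tools. Definitions, two standard lemmas and the proof of the approximation theorem are placed in the appendices.

\subsubsection*{Classes of functions}

For $\Phi\in\{M,M^*\}$, the space $L_\Phi(\Omega;\rn)$ consists of all measurable $\xi:\Omega\to\rn$ such that $\iO\Phi(x,\xi/\lambda)\,dx<\infty$ for some $\lambda>0$. It is a linear space, stable under multiplication by bounded scalar functions. By the Fenchel-Young inequality, $\xi\cdot\eta\in L^1(\Omega)$ for $\xi\in L_M$ and $\eta\in L_{M^*}$.

In (M) we only use $\delta<\min\{\delta_0,1/b\}$, so that the exponent in \eqref{eq:M} is positive. The functions $m_j^\delta$ are finite and convex, hence locally bounded. Thus \eqref{eq:M}, for one fixed $\delta$, shows that $M$ is bounded on $\Omega\times\{|\xi|\le R\}$ for every $R$. In particular $L^\infty\subset L_M$.

For every $R>0$ there is a constant $C_R$ such that, for a.e.\ $x$ and all $\xi$,
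\begin{equation}\label{eq:super}
R|\xi|\le M(x,\xi)+C_R\qquad\text{and}\qquad R|\xi|\le M^*(x,\xi)+C_R.
\end{equation}
The first inequality is the uniform superlinearity of $M$. The second follows from $M^*(x,\xi)\ge R|\xi|-M(x,R\xi/|\xi|)$.

\subsubsection*{Comments on assumptions on $A$}

By (A2), $A(x,\xi)\cdot\xi\ge0$. Taking $\xi=tz$ and letting $t\downarrow0$ gives $A(x,0)\cdot z\ge0$ for all $z$, so
\begin{equation}\label{eq:A0}
A(x,0)=0.
\end{equation}
If $|\xi|\le R$ and $S=(R+1)/c_A$, then \eqref{eq:super} and (A2) give $(R+1)|A(x,\xi)|\le R|A(x,\xi)|+C_S$. Therefore
\begin{equation}\label{eq:Abdd}
A\text{ is essentially bounded on }\Omega\times\{|\xi|\le R\}\text{ for every }R.
\end{equation}

\subsubsection*{Main tools}

The first tool is the classical existence theorem for monotone variational inequalities; see \cite[Theorem~1]{Browder} or \cite{HS}.

\begin{theo}[Browder, Hartman--Stampacchia]\label{theo:VI}
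Let $K$ be a bounded, closed, convex subset of a reflexive Banach space $X$, with $0\in K$. Let $\mathcal T:K\to X^*$ be monotone and weakly continuous on line segments in $K$. Then some $u\in K$ satisfies $\langle\mathcal Tu,u-v\rangle\le0$ for all $v\in K$.
\end{theo}

The second tool is proved in Appendix~C.

\begin{theo}[Approximation]\label{theo:approx}
Assume (M) and let $\vp\in V_0^M\cap L^\infty(\Omega)$. There are uniformly bounded functions $\vp_\delta\in C_c^\infty(\Omega)$ such that, as $\delta\to0$, we have $\vp_\delta\to\vp$ a.e.\ and
\[\tau\cdot\nabla\vp_\delta\to\tau\cdot\nabla\vp\quad\text{in }L^1(\Omega)\qquad\text{for every }\tau\in L_{M^*}(\Omega;\rn).\]
\end{theo}

We also use the class of smooth truncations
\[\Theta=\{\theta\in C^1(\R):\ \theta(0)=0,\ 0\le\theta'\le1,\ \theta'\text{ has compact support}\}.\]
For $r\ge0$ and $\ve>0$ we fix $\theta_{r,\ve}\in\Theta$ whose derivative equals $1$ on $[-r,r]$ and vanishes outside $[-r-\ve,r+\ve]$. Then $\theta_{r,\ve}(t)=t$ for $|t|\le r$, and $|\theta_{r,\ve}|\le r+\ve$.

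\section{The main proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Steps 1--5 construct the solution, and Step 6 deals with \eqref{eq:global}.

\medskip
\noindent\textbf{Step 1. Constrained problem.}
Let $X=W_0^{1,N+1}(\Omega)$, which embeds in $L^\infty(\Omega)$. For $n\in\N$ put
\[K_n=\{v\in X:\ |\nabla v|\le n\text{ a.e.}\},\qquad\langle\mathcal Tv,w\rangle=\iO\big(A(x,\nabla v)\cdot\nabla w-fw\big)\,dx.\]
By \eqref{eq:Abdd}, $\mathcal T$ maps $K_n$ into $X^*$. It is monotone by (A3), and weakly continuous on segments by (A1) and dominated convergence. Theorem~\ref{theo:VI} provides $u_n\in K_n$ with $\langle\mathcal Tu_n,u_n-v\rangle\le0$ for all $v\in K_n$. Set $\sigma_n=A(x,\nabla u_n)$.

Let $\theta\in\Theta$, $\vp\in C_c^\infty(\Omega)$ and $n\ge\|\nabla\vp\|_{L^\infty}$. The gradient of $v=u_n-\theta(u_n-\vp)$ is, at a.e.\ point, a convex combination of $\nabla u_n$ and $\nabla\vp$. Hence $v\in K_n$, and
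\begin{equation}\label{eq:entropy}
\iO\theta'(u_n-\vp)\,\sigma_n\cdot(\nabla u_n-\nabla\vp)\,dx\le\iO f\,\theta(u_n-\vp)\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 2. A priori estimates and convergence.}
Take $\vp=0$ and $\theta=\theta_{k,1}$, $k\in\N$, in \eqref{eq:entropy}. With $\sigma_n^k=\one_{\{|u_n|<k\}}\sigma_n$ and $C_f=2\|f\|_{L^1}/c_A$, condition (A2) gives
\begin{equation}\label{eq:apriori}
\iO\big(M(x,\nabla T_k(u_n))+M^*(x,\sigma_n^k)\big)\,dx\le C_f\,k.
\end{equation}
By \eqref{eq:super}, the sequence $(T_k(u_n))_n$ is bounded in $W_0^{1,1}(\Omega)$. Using Rellich's theorem, Lemma~\ref{lem:compact} and a diagonal argument, we pass to a subsequence along which, for every $k\in\N$, the functions $T_k(u_n)$ converge a.e., while $\nabla T_k(u_n)$ and $\sigma_n^k$ converge weakly in $L^1$. Then $u_n$ converges a.e.\ to some $u:\Omega\to[-\infty,\infty]$, and
\begin{equation}\label{eq:conv}
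\nabla T_k(u_n)\rightharpoonup\nabla T_k(u),\qquad\sigma_n^k\rightharpoonup\sigma^k\qquad\text{weakly in }L^1(\Omega;\rn).
\end{equation}
By Lemma~\ref{lem:compact}, $T_k(u)\in V_0^M$, $\iO M(x,\nabla T_k(u))\,dx\le C_fk$ and $\sigma^k\in L_{M^*}$.

The Poincar\'e inequality in $W_0^{1,1}(\Omega)$ and \eqref{eq:super} yield
\[k\,\big|\{|u|=\infty\}\big|\le\|T_k(u)\|_{L^1}\le C\|\nabla T_k(u)\|_{L^1}\le\frac CR\big(C_fk+C_R|\Omega|\big).\]
Divide by $k$, let $k\to\infty$ and then $R\to\infty$. It follows that $u$ is finite a.e., so the sets
\[\Omega_k=\{|u|<k\}\]
exhaust $\Omega$ up to a null set.

For $l>k$ we have $\sigma_n^k=\one_{\{|u_n|<k\}}\sigma_n^l$, and $\one_{\{|u_n|<k\}}\to1$ a.e.\ on $\Omega_k$. By Lemma~\ref{lem:product}, $\sigma^k=\sigma^l$ a.e.\ on $\Omega_k$. So there is a single field $\sigma$ with $\sigma=\sigma^k$ on each $\Omega_k$. Note that $\one_{\Omega_k}\sigma\in L_{M^*}$, and that $\sigma$, $\nabla u$ and $\sigma\cdot\nabla u$ are integrable on $\Omega_k$.

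\medskip
\noindent\textbf{Step 3. The limit inequality.}
We claim that for all $\theta\in\Theta$, $\eta\in L^\infty(\Omega;\rn)$ and $\vp\in V_0^M\cap L^\infty(\Omega)$,
\begin{equation}\label{eq:limit}
\iO\theta'(u-\vp)\big[\sigma\cdot(\eta-\nabla\vp)+A(x,\eta)\cdot(\nabla u-\eta)\big]\,dx\le\iO f\,\theta(u-\vp)\,dx.
\end{equation}

First let $\vp\in C_c^\infty(\Omega)$. By (A3), $\sigma_n\cdot\nabla u_n\ge\sigma_n\cdot\eta+A(x,\eta)\cdot(\nabla u_n-\eta)$. Choose $k\in\N$ so large that $\theta'(t-\vp(x))=0$ for $|t|\ge k$ and all $x$. Since $\theta'\ge0$, inequality \eqref{eq:entropy} implies, for large $n$,
\[\iO\theta'(u_n-\vp)\big[\sigma_n^k\cdot(\eta-\nabla\vp)+A(x,\eta)\cdot(\nabla T_k(u_n)-\eta)\big]\,dx\le\iO f\,\theta(u_n-\vp)\,dx.\]
The bracket converges weakly in $L^1$, by \eqref{eq:conv} and \eqref{eq:Abdd}. The factor in front of it converges boundedly a.e.\ to $\theta'(u-\vp)$, which vanishes outside $\Omega_k$. Lemma~\ref{lem:product} on the left and dominated convergence on the right give \eqref{eq:limit}.

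For general $\vp$, write \eqref{eq:limit} for the functions $\vp_\delta$ of Theorem~\ref{theo:approx}. They are uniformly bounded, so all the factors $\theta'(u-\vp_\delta)$ vanish outside one set $\Omega_k$. These factors converge boundedly a.e. The bracket converges in $L^1(\Omega_k)$, by Theorem~\ref{theo:approx} with $\tau=\one_{\Omega_k}\sigma$. Letting $\delta\to0$ proves the claim.

\medskip
\noindent\textbf{Step 4. Choice of test functions.}
Fix $k\in\N$ and $\psi\in V_0^M\cap L^\infty(\Omega)$ with $\nabla\psi=0$ a.e.\ outside $\Omega_k$. We use \eqref{eq:limit} with
\[\vp=T_k(u)-\psi,\qquad\theta=\theta_{r,\ve},\qquad r=\|\psi\|_{L^\infty},\]
and with a bounded $\eta$ that vanishes outside $\Omega_k$. Outside $\Omega_k$ the bracket is zero, by \eqref{eq:A0}. On $\Omega_k$ we have $u-\vp=\psi$, so $\theta'(u-\vp)=1$ and $\theta(u-\vp)=\psi$. Rearranging and letting $\ve\to0$, we obtain
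\[\int_{\Omega_k}(\sigma\cdot\nabla\psi-f\psi)\,dx\le\int_{\Omega_k}(A(x,\eta)-\sigma)\cdot(\eta-\nabla u)\,dx+\|\psi\|_{L^\infty}\int_{\Omega\setminus\Omega_k}|f|\,dx.\]

Let $E_j=\{x\in\Omega_k:|\nabla u|\le j\}$ and $z\in L^\infty(\Omega;\rn)$. Take $\eta=\one_{E_i}\nabla u+\one_{E_j}z$ with $i\ge j$. The first integrand on the right vanishes on $E_i\setminus E_j$. On $\Omega_k\setminus E_i$ it equals the integrable function $\sigma\cdot\nabla u$, so this part of the integral tends to $0$ as $i\to\infty$. We arrive at
\begin{equation}\label{eq:key}
\int_{\Omega_k}(\sigma\cdot\nabla\psi-f\psi)\,dx\le\int_{E_j}(A(x,\nabla u+z)-\sigma)\cdot z\,dx+\|\psi\|_{L^\infty}\int_{\Omega\setminus\Omega_k}|f|\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 5. Renormalized solutions.}
\emph{Take $\psi=0$ in \eqref{eq:key}.} Replace $z$ by $tz$, divide by $t>0$ and let $t\to0$. By (A1), \eqref{eq:Abdd} and dominated convergence,
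\[\int_{E_j}(A(x,\nabla u)-\sigma)\cdot z\,dx\ge0\qquad\text{for all }z\in L^\infty(\Omega;\rn).\]
Since $z$, $j$ and $k$ are arbitrary, $\sigma=A(x,\nabla u)$ a.e.\ in $\Omega$. Thus $A(x,\nabla T_k(u))=\one_{\Omega_k}\sigma\in L_{M^*}$. This gives (R1) for $k\in\N$, and for all $k>0$ after a further truncation.

\emph{Take $z=0$ in \eqref{eq:key}.} A function $\psi$ admissible for one $k$ is admissible for all larger $k$, and so is $-\psi$. Letting $k\to\infty$, we get
\begin{equation}\label{eq:identity}
\iO A(x,\nabla u)\cdot\nabla\psi\,dx=\iO f\psi\,dx
\end{equation}
for every $\psi\in V_0^M\cap L^\infty(\Omega)$ whose gradient vanishes a.e.\ outside some $\Omega_k$.

Let $h\in C_c^1(\R)$ with $\supp h\subset(-k,k)$, and let $\vp\in V_0^M\cap L^\infty(\Omega)$. The function $\psi=h(u)\vp=h(T_k(u))\vp$ lies in $W_0^{1,1}(\Omega)\cap L^\infty(\Omega)$. Its gradient $h(u)\nabla\vp+\vp\,h'(u)\nabla T_k(u)$ belongs to $L_M$ and vanishes outside $\Omega_k$. For this $\psi$, identity \eqref{eq:identity} is (R2).

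The choice $\psi=T_{l+1}(u)-T_l(u)$ gives (R3), because
\[0\le\int_{\{l<|u|<l+1\}}A(x,\nabla u)\cdot\nabla u\,dx=\iO f\psi\,dx\le\int_{\{|u|>l\}}|f|\,dx\xrightarrow[l\to\infty]{}0.\]
Hence $u$ is a renormalized solution.

\medskip
\noindent\textbf{Step 6. Global integrability.}
By \eqref{eq:identity} with $\psi=T_k(u)$ and by (A2),
\[e_k:=\iO fT_k(u)\,dx=\int_{\Omega_k}A(x,\nabla u)\cdot\nabla u\,dx\ge c_A\int_{\Omega_k}\big(M(x,\nabla u)+M^*(x,A(x,\nabla u))\big)\,dx.\]
If \eqref{eq:global} holds, then $A(x,\nabla u)\cdot\nabla u\in L^1(\Omega)$, so $(e_k)$ is bounded. Conversely, if $(e_k)$ is bounded, then $A(\cdot,\nabla u)\in L_{M^*}$ and $\nabla u\in L_M\subset L^1$ by monotone convergence. In that case $(T_k(u))_k$ is a Cauchy sequence in $W_0^{1,1}(\Omega)$, and $u\in V_0^M$.

Finally, for $f\in L^N(\Omega)$ the Sobolev inequality and \eqref{eq:super} give
\[e_k\le C\|f\|_{L^N}\|\nabla T_k(u)\|_{L^1}\le\frac{C\|f\|_{L^N}}{R}\Big(\frac{e_k}{c_A}+C_R|\Omega|\Big).\]
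Choosing $R$ large shows that $(e_k)$ is bounded.
\end{proof}

\section*{Appendix A}
\setcounter{defi}{0}
\renewcommand{\thedefi}{A.\arabic{defi}}

\begin{defi}\label{def:N}\rm
A Carath\'eodory function $M:\Omega\times\rn\to[0,\infty)$ is an \emph{$N$-function} if $M(x,\cdot)$ is convex, even and vanishes exactly at the origin, and if
\[\lim_{|\xi|\to0}\operatorname*{ess\,sup}_{x\in\Omega}\frac{M(x,\xi)}{|\xi|}=0,\qquad\lim_{|\xi|\to\infty}\operatorname*{ess\,inf}_{x\in\Omega}\frac{M(x,\xi)}{|\xi|}=\infty.\]
Its \emph{conjugate} is $M^*(x,\eta)=\sup_{\xi\in\rn}(\xi\cdot\eta-M(x,\xi))$.
\end{defi}

The conjugate is a nonnegative Carath\'eodory function, convex and even in $\eta$, with $M^*(x,0)=0$. The Fenchel-Young inequality $|\xi\cdot\eta|\le M(x,\xi)+M^*(x,\eta)$ is immediate from the definition.

\section*{Appendix B}
\setcounter{lem}{0}
\renewcommand{\thelem}{B.\arabic{lem}}

Both lemmas are standard. They rely on the Dunford-Pettis theorem: a bounded subset of $L^1(\Omega)$ is relatively weakly compact if and only if it is uniformly integrable.

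\begin{lem}\label{lem:compact}
Assume (M), and let $\Phi\in\{M,M^*\}$ and $L\ge0$. The set of measurable $\xi$ with $\iO\Phi(x,\xi)\,dx\le L$ is weakly sequentially compact in $L^1(\Omega;\rn)$.
\end{lem}
\begin{proof}
By \eqref{eq:super}, its elements satisfy $\int_E|\xi|\,dx\le(L+C_R|E|)/R$ for all measurable $E\subset\Omega$ and all $R>0$. So the set is bounded and uniformly integrable. It is convex, and closed in $L^1$ by Fatou's lemma, hence weakly closed.
\end{proof}

\begin{lem}\label{lem:product}
If $g_n\rightharpoonup g$ in $L^1(\Omega)$, $b_n\to b$ a.e.\ and $\sup_n\|b_n\|_{L^\infty}<\infty$, then $\iO b_ng_n\,dx\to\iO bg\,dx$.
\end{lem}
\begin{proof}
By Egorov's theorem and the uniform integrability of $(g_n)$, we have $(b_n-b)g_n\to0$ in $L^1(\Omega)$. Moreover, $\iO bg_n\,dx\to\iO bg\,dx$.
\end{proof}

\section*{Appendix C}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
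Extend $\vp$ by zero. Then $\vp\in W^{1,1}(\rn)$ and $\nabla\vp=0$ a.e.\ outside $\Omega$.

\medskip
\noindent\textbf{Step 1. Localization.}
Each point of $\overline\Omega$ has a neighbourhood $U$ and a closed ball $B\subset B(0,1)$ of positive radius such that $(U\cap\overline\Omega)+\delta B\subset\Omega$ for all small $\delta>0$. This is clear at interior points. Near a boundary point, choose coordinates in which $\Omega$ is locally $\{x_N>\gamma(x')\}$ with an $L$-Lipschitz $\gamma$, and take $B$ inside the cone $\{z_N>L|z'|\}$.

The assertion of the theorem is linear in $\vp$. Since $L^\infty\subset L_M$, multiplication by a function from $C_c^\infty(\rn)$ preserves $V_0^M\cap L^\infty(\Omega)$. Using a finite partition of unity and multiplying by a constant, we may therefore assume that
\[\supp\vp+\delta B\subset\Omega\quad\text{for small }\delta,\qquad g:=\one_\Omega\,M(\cdot,\nabla\vp)\in L^1(\rn).\]

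Take a smooth $\varrho\ge0$ supported in $B$ with $\int\varrho\,dx=1$. Put $\varrho_\delta=\delta^{-N}\varrho(\cdot/\delta)$ and $\vp_\delta=\varrho_\delta*\vp$. For small $\delta$ we have $\vp_\delta\in C_c^\infty(\Omega)$ and
\[|\vp_\delta|\le\|\vp\|_{L^\infty},\qquad|\nabla\vp_\delta|\le K/\delta,\qquad\text{where }K=1+\|\vp\|_{L^\infty}\|\nabla\varrho\|_{L^1}.\]
By the Lebesgue differentiation theorem, $\vp_\delta\to\vp$ and $\nabla\vp_\delta=\varrho_\delta*\nabla\vp\to\nabla\vp$ a.e.

\medskip
\noindent\textbf{Step 2. A pointwise bound.}
Let $x\in Q_j^\delta\cap\Omega$. Then $B(x,\delta)\subset\widetilde Q_j^\delta$, so $m_j^\delta(\nabla\vp(y))\le g(y)$ for a.e.\ $y\in B(x,\delta)$; outside $\Omega$ both sides vanish. By \eqref{eq:M} and Jensen's inequality,
\[M(x,\nabla\vp_\delta(x))\le c\Big(1+(K/\delta)^{-\frac a{\log(b\delta)}}\Big)\,m_j^\delta\big((\varrho_\delta*\nabla\vp)(x)\big)\le C\,(\varrho_\delta*g)(x).\]
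The constant $C$ is independent of $x$ and of small $\delta$, because $(K/\delta)^{-a/\log(b\delta)}\to e^a$ as $\delta\to0$.

\medskip
\noindent\textbf{Step 3. Convergence.}
Given $\tau\in L_{M^*}$, choose $\lambda>0$ with $M^*(\cdot,\tau/\lambda)\in L^1(\Omega)$. By the Fenchel-Young inequality and Step~2,
\[|\tau\cdot\nabla\vp_\delta|\le\lambda\big(M^*(x,\tau/\lambda)+C\,\varrho_\delta*g\big).\]
The right-hand side converges in $L^1(\Omega)$. Hence $\tau\cdot\nabla\vp_\delta$ is uniformly integrable along every sequence $\delta\to0$. It also converges a.e.\ to $\tau\cdot\nabla\vp$, and Vitali's theorem completes the proof.
\end{proof}

\end{document}
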